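\documentclass[12pt]{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\bdd}{\partial}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\Sph}{\mathbf{S}}

\begin{document}

\title[A short proof of aligned Fox reimbedding]{A short proof of aligned
Fox reimbedding in non-Haken $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Scharlemann and Thompson extended Fox's reimbedding theorem to non-Haken
$3$-manifolds. They also showed that a submanifold with connected boundary
can be reimbedded so that a full collection of its separating
$\bdd$-reducing disks extends to reducing spheres. We obtain both theorems
from a single elementary induction, by allowing the submanifold to be
disconnected. No Heegaard theory or uniqueness of decompositions is used,
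and the boundary need not be connected.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $N$ is a closed connected orientable irreducible $3$-manifold
that is {\em non-Haken}: each closed connected orientable surface of
positive genus in $N$ has a compressing disk. Extending a theorem of Fox
\cite{F}, Scharlemann and Thompson proved that a compact connected
$3$-submanifold $M \subset N$ is homeomorphic to the complement of a union
of handlebodies in $N$ or in $S^3$ \cite[Theorem 7]{ST2}. When $\bdd M$ is
connected, they showed further that the $\bdd$-connected sum decomposition
of $M$ can be aligned with one of its complement \cite[Theorem 10]{ST2}.
Their proof of alignment is a second induction, built on the first theorem.
It uses generalized Heegaard splittings \cite{ST1}, the Casson--Gordon
theorem \cite{CG}, and uniqueness of $\bdd$-connected sum decompositions.

Here we cut $M$ along the disks to be aligned {\em before} reimbedding
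anything. Each piece is placed in a closed manifold of its own, and these
manifolds are summed, so the required spheres exist by construction. The
only issue is that the sum must not contain two copies of $N$. Section 2
describes the sum. In Section 3 we show, by compressing the boundaries of
all the pieces in the same induction, that $N$ is needed at most once. In
Section 4 we deduce the two theorems, with no hypothesis that $\bdd M$ be
connected. The independent result on unknotted cores of handlebodies
\cite[Theorem 4]{ST2} is neither used nor reproved.

\section{Fillings and their sums}

We work in the PL category, and all $3$-manifolds are compact and
orientable. Complements of $3$-submanifolds are taken to be closed, $\eta$
denotes an open regular neighborhood, and a ball counts as a handlebody.
Attaching $1$-handles to a disjoint union of handlebodies, or gluing its
components along disks in their boundaries, gives another such union.

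\begin{defin}
A {\em filling} of a connected $3$-manifold $P$ is a closed connected
$3$-manifold in which $P$ is imbedded with complement a disjoint union of
handlebodies.

A collection $\DD$ of disjoint properly imbedded disks in $P$ {\em extends
to spheres} in $Y \supset P$ if there are disjoint spheres $S_D \subset Y$,
one for each $D \in \DD$, with $S_D \cap P = D$.
\end{defin}

\begin{lemma} \label{lemma:sum}
Suppose a collection $\DD$ of disjoint separating disks cuts $P$ into
$P_1, \ldots, P_k$, and $Y_i$ is a filling of $P_i$. Then
$Y_1 \# \cdots \# Y_k$ is a filling of $P$ in which $\DD$ extends to
spheres.
\end{lemma}

\begin{proof}
Orient the $Y_i$ compatibly with $P$. Each disk of $\DD$ has two copies in
the boundaries of the $P_i$. Thicken each copy into the adjacent handlebody,
to get disjoint balls, each meeting its $P_i$ in exactly that copy. Remove
these balls from the $Y_i$. This does not change the homeomorphism type of
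any handlebody.

Now glue the resulting boundary spheres in pairs, by homeomorphisms that
extend the identifications between the two copies of each disk. Since each
disk separates $P$, the gluing pattern is a tree, and the result is
$Y_1 \# \cdots \# Y_k$. In it the $P_i$ are reassembled into $P$, and each
gluing sphere meets $P$ in the corresponding disk of $\DD$. The complement
of $P$ consists of handlebodies glued along the remaining hemispheres, so it
is a union of handlebodies.
\end{proof}

\section{Disconnected submanifolds of non-Haken manifolds}

Reimbedding by compressing the boundary goes back to Fox \cite{F}; see also
\cite{MT}. The closest model for the induction below is
\cite[Proposition 2]{FHLM}, where the same complexity and the same three
cases are used to imbed compact subsets of simply connected $3$-manifolds in
$S^3$. The handle moves in Cases 1 and 3 are those of
\cite[Theorem 7]{ST2}, and Ozawa \cite{O} runs a similar induction on
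disconnected surfaces in $S^3$. What we add is to keep a separate filling
for each component and to count the copies of $N$. Extensions of Fox's
theorem in other directions appear in \cite{N} and \cite{OS}.

We need two standard facts (compare \cite[Section 3]{FHLM}).

\begin{lemma} \label{lemma:disks}
Let $X$ be a $3$-submanifold of $N$.
\begin{enumerate}
\item If $\bdd X$ is not a union of spheres, it has a compressing disk whose
interior misses all of $\bdd X$.
\item If $D$ is a non-separating properly imbedded disk in a component $P$
of $X$, then $P \cong (P - \eta(D)) \,\natural\, (S^1 \times D^2)$, with $D$
a meridian disk of the solid torus.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $N$ is non-Haken, some disk $D \subset N$ transverse to $\bdd X$ is
bounded by an essential curve of $\bdd X$. Choose $D$ to minimize
$|D \cap \bdd X|$. No interior circle of intersection is essential in
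$\bdd X$, since the subdisk it bounds would be a better choice. So if there
are interior circles, one of them bounds a disk in $\bdd X$ whose interior
misses $D$. Surgery on $D$ along that disk contradicts minimality.

(2) Every closed connected orientable surface in $N$ separates. Indeed
spheres do, and compressing a non-separating surface leaves a non-separating
component of smaller genus. Now $P$ is $P' = P - \eta(D)$ with a $1$-handle
attached. If the feet of the handle lay on different components of
$\bdd P'$, its core and an arc in $P'$ would form a loop crossing one of
those components exactly once. So both feet lie in a single disk of
$\bdd P'$. That disk, pushed into $P'$, cuts off the solid torus.
\end{proof}

\begin{theorem} \label{theorem:fill}
Let $X$ be a $3$-submanifold of $N$, not necessarily connected. Then each
component of $X$ can be given a filling that is $S^3$ or $N$, so that all
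but at most one of these fillings are $S^3$.
\end{theorem}

\begin{proof}
Induct on the sum of the squares of the genera of the components of
$\bdd X$. Any compression lowers this number.

Suppose first that $\bdd X$ is a union of spheres. A component of $X$ that
lies in a ball imbeds in $S^3$. Its complement there is a union of balls, by
Alexander's theorem \cite{A} that a sphere in $S^3$ bounds a ball on each
side. If a component $P$ lies in no ball then, since $N$ is irreducible,
each sphere of $\bdd P$ bounds a ball on the side away from $P$. So $N$ is a
filling of $P$, and all the other components of $X$ lie in balls.

Otherwise take a disk $D$ as in Lemma \ref{lemma:disks}(1), and let $P$ be
the component of $X$ that contains $\bdd D$. If $D$ lies outside $X$, add a
$2$-handle along it; if $D$ lies inside, remove $\eta(D)$. The inductive
hypothesis provides fillings for the components of the resulting submanifold
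of $N$. The components of $X$ other than $P$ are unchanged and keep their
fillings. It remains to fill $P$.

\medskip

{\bf Case 1.} $D$ lies outside $P$.

Let $Y$ be the filling of $P' = P \cup (2\mbox{-handle})$. The complement of
$P$ in $Y$ is the complement of $P'$ with a $1$-handle attached, so $Y$ is a
filling of $P$.

\medskip

{\bf Case 2.} $D$ lies in $P$ and separates it.

Let $Y_1, Y_2$ be the fillings of the two pieces. By Lemma \ref{lemma:sum},
$Y_1 \# Y_2$ is a filling of $P$. One of $Y_1, Y_2$ is $S^3$, so the sum is
homeomorphic to the other.

\medskip

{\bf Case 3.} $D$ lies in $P$ and does not separate it.

Let $Y$ be the filling of $P - \eta(D)$. Since $S^3$ is a filling of the
solid torus, Lemmas \ref{lemma:disks}(2) and \ref{lemma:sum} show that
$Y \# S^3 \cong Y$ is a filling of $P$.

\medskip

In each case $P$ receives the filling of one of the components that replaced
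it, so no new copy of $N$ appears.
\end{proof}

\section{Standard complements and alignment}

The terminology of this section is from \cite{ST2}.

\begin{defin}
The complement of $M \subset N$ is {\em standard} if it is a disjoint union
of handlebodies, one of which may be connect summed with $N$.
\end{defin}

\begin{theorem} \label{theorem:extend}
Let $M$ be a connected $3$-submanifold of $N$ with non-empty boundary, and
let $\DD$ be any finite collection of disjoint separating disks in $M$. Then
$M$ can be reimbedded in $N$ so that its complement is standard and $\DD$
extends to spheres.
\end{theorem}

\begin{proof}
Apply Theorem \ref{theorem:fill} to $M - \eta(\DD)$ and sum the fillings by
Lemma \ref{lemma:sum}. The result is a filling of $M$, homeomorphic to $N$
or $S^3$, in which $\DD$ extends to spheres. If it is $S^3$, take its
connected sum with $N$ along a small ball that misses $M$ and the spheres.
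\end{proof}

The case $\DD = \emptyset$ is \cite[Theorem 7]{ST2}. The aligned theorem is
the case in which $\DD$ is maximal, as we now check from the definitions.

\begin{defin}
A {\em reducing sphere} for $\bdd M$ is a sphere in $N$ that meets $\bdd M$
transversally in one essential curve. In a disjoint collection $\Sph$ of
such spheres, a member is {\em redundant} if it abuts a planar component of
$\bdd M - \Sph$. The collection is {\em complete} if each reducing sphere
$S'$ disjoint from $\Sph$ is redundant in $\Sph \cup S'$.

A collection of disjoint separating $\bdd$-reducing disks in an irreducible
manifold is {\em full} if it cuts the manifold into solid tori and
$\bdd$-irreducible pieces. In a reducible manifold it is {\em full} if, for
some prime decomposition, it restricts to a full collection in each summand
with boundary.

Finally, $M$ is {\em aligned to a standard complement} if its complement is
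standard and some complete collection of reducing spheres meets $M$ in a
full collection of disks.
\end{defin}

Since the definition of full refers to prime decompositions, we recall that
they exist: each compact connected orientable $3$-manifold is a finite
connected sum of prime manifolds, and the summands with boundary are
irreducible \cite[Chapter 3]{H}.

\begin{theorem} \label{theorem:align}
Every connected $3$-submanifold $M$ of $N$ with non-empty boundary can be
reimbedded in $N$ so that it is aligned to a standard complement.
\end{theorem}

\begin{proof}
Consider collections $\DD$ of disjoint separating disks in $M$, possibly
empty, such that no disk abuts a planar component of $\bdd M - \DD$. The
boundary of each disk is then essential and separating in its component of
$\bdd M$, and the number of disks is at most the total genus of $\bdd M$.
Choose a maximal such $\DD$. Theorem \ref{theorem:extend} reimbeds $M$ with
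standard complement, and gives reducing spheres $\Sph$ with
$\Sph \cap M = \DD$.

\medskip

{\bf Claim 1.} $\Sph$ is complete.

A reducing sphere $S'$ disjoint from $\Sph$ separates $N$, so $S' \cap M$ is
a separating disk. By maximality, adding it to $\DD$ creates a planar
component abutting it. Thus $S'$ is redundant.

\medskip

{\bf Claim 2.} $\DD$ is full.

Let $P$ be a component of $M - \eta(\DD)$. It contains no separating
$\bdd$-reducing disk, for such a disk could be moved off the copies of $\DD$
in $\bdd P$ and added to $\DD$. So if a component $T$ of $\bdd P$ compresses
in $P$, the compressing disk is non-separating. Lemma \ref{lemma:disks}(2)
then gives a separating disk whose boundary cuts a once-punctured torus from
$T$. This curve must be inessential, so $T$ is a torus.

An irreducible manifold with a compressible boundary torus is a solid torus.
Hence each prime summand of $P$ with boundary is a solid torus or is
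$\bdd$-irreducible. If $M$ is irreducible, so is each $P$, and the claim
follows. In general, decompose $M$ along the spheres of prime decompositions
of all the $P$. The closed summands are prime. The others are
$\bdd$-connected sums, along $\DD$, of irreducible manifolds, and so are
irreducible by an innermost disk argument. This is a prime decomposition of
$M$ for which $\DD$ is full.
\end{proof}

For connected $\bdd M$ this is \cite[Theorem 10]{ST2}. Scharlemann and
Thompson deduce from it the following statement, for connected boundary and
full collections \cite[Corollary 11]{ST2}. Here it comes directly from the
induction.

\begin{cor}
If $\DD$ is a finite collection of disjoint properly imbedded disks in a
$3$-submanifold $M$ of $N$, then at most one component of $M - \eta(\DD)$
fails to imbed in $S^3$.
\end{cor}

\begin{proof}
Apply Theorem \ref{theorem:fill} to $M - \eta(\DD)$.
\end{proof}

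\end{document}
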